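\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\la}{\lambda}
\newcommand{\eqb}{\simeq_{\beta}}
\newcommand{\rb}{\rightarrow_{\beta}}
\newcommand{\rc}{\succ_C}
\newcommand{\rw}{\succ_w}
\newcommand{\pole}{\mathord{\perp\!\!\!\perp}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\ov}{\overline}
\newcommand{\un}{\underline}
\newcommand{\hole}{\mathbf{h}}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\newcommand{\Proof}{\noindent\textbf{Proof}\ }
\newcommand{\Remark}{\medskip\noindent\textbf{Remark.}\ }
\newcommand{\fin}{\ $\Box$\medskip}

\begin{document}

\begin{center}
\LARGE\bf Storage Operators for All Types\\ in Mixed Logic
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
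J.-L. Krivine's storage operators evaluate an argument once and hand the result to a function. K. Nour proved that, in the mixed logic $M2$, the type $\forall x\{N^C[x]\to\neg\neg N[x]\}$ specifies storage operators for classical integers, and he announced a version for $\forall$-positive types.

In this paper we determine the exact scope of this theorem. We prove that a term of type $D^C\to\neg\neg E$ is a storage operator for an \emph{arbitrary} closed type $D$, provided that $E$ is an output type. The stored term depends only on the contextual equivalence class of the classical argument. Apart from vacuous cases the condition on $E$ is necessary, and contextual equivalence cannot be replaced by a coarser relation. The proof turns the operator into a typed program which computes the G\"odel number of the term that it stores.
\end{abstract}

\section{Introduction}

Under head reduction a function recomputes its argument at each use. A storage operator $T$ avoids this: $(T)\theta f$ reduces to $(f)\sigma(\tau)$, where $\tau$ depends only on the value of $\theta$ and is $\beta$-equivalent to a closed term, so that the substitution $\sigma$ has no effect on the result. Krivine \cite{K90} showed that every term of type $\forall x\{N^*[x]\to\neg\neg N[x]\}$ in the system $AF2$ is a storage operator for Church integers, where $*$ is a G\"odel translation.

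This theorem has been extended in two directions. The first keeps pure $\la$-terms as arguments, identified up to $\beta$-equivalence, and enlarges the class of types. Nour treated the $\forall$-positive types, and gave a counterexample with a negative quantifier (see \cite{N96} and \cite[Section 6]{Nsurvey}). Farkh and Nour \cite{FN} treated the types of system $F$ which are both input and output types in their sense, and showed that the output condition is necessary. Raffalli \cite{R} obtained a theorem for all types by passing to a semantical version of the statement.

The second direction allows the control operator $C$. Following an idea of Parigot \cite{P}, Krivine \cite{K94} used intuitionistic storage operators to evaluate classical integers. Nour \cite{N} then introduced the system $M2$, in which classical reasoning is confined to a special class of formulas. His main result (Theorem 6.3 of \cite{N}) says that every $M2$ term of type $\forall x\{N^C[x]\to\neg\neg N[x]\}$ is a storage operator for classical integers. His Theorem 6.6, given without proof, concerns the type $D^C\to\neg\neg E$ for $\forall$-positive $D$ and $E$, with $E$ free of $\bot$.

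Two questions remain:
\begin{itemize}
\item For which $D$ and $E$ does the type $D^C\to\neg\neg E$ specify storage operators?
\item A classical term need not correspond to any intuitionistic one. What is its value, that is, which arguments are always stored as the same term?
\end{itemize}

We answer both. \emph{No condition on $D$ is needed.} It may have negative quantifiers, and it may be provable only classically. Vacuous cases apart, the type is a specification \emph{if and only if $E$ is an output type} (Theorem \ref{exact}). The value of an argument is \emph{exactly its contextual equivalence class} in the classical system $C2$ (Theorems \ref{exact} and \ref{optimal}). The positive statements follow from Theorem \ref{general}, which holds for all closed $D$ and $E$. We recover Nour's theorem and extend it to lists, trees and the other usual data types (Corollary \ref{datacor}). We also show that the condition on $E$ is undecidable, so that no decidable criterion such as $\forall$-positivity can be exact. We work throughout in the $\la C$-calculus, and do not treat the $\la\mu$-calculus.

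The syntactic proofs of \cite{DN,N} follow the reduction of $(T)\theta f$ and replace the subterms coming from $\theta$ by variables. This requires a description of the behaviour of $\theta$. We keep the idea of such variables but need no description: we build a typed context which computes the G\"odel number of the stored term. Equivalent arguments must then give the same number. To prove this context correct we use Krivine's realizability \cite{K09} in binary form, in the tradition of relational parametricity \cite{Rey,Pitts,H}. We attach typing derivations to the realizers, in the spirit of Kleene's slash \cite{Kl}. The type-directed coercions that we use are a standard device (see \cite{BS,FN}).

\section{Pure and typed $\la C$-calculus}

\subsection{Terms and reductions}

\begin{itemize}
\item The $\la C$-terms are the $\la$-terms built with an additional constant $C$. The word $\la$-term is kept for terms without $C$. Application is written $(t)u$, and $(t)u_1\ldots u_n$ when it is iterated.
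\item For $\beta$-reduction $\rb$ and $\beta$-equivalence $\eqb$, the constant $C$ is inert. Normal means $\beta$-normal. Substitutions avoid capture.
\item A \emph{stack} $\pi$ is a finite sequence of terms. We write $\varepsilon$ for the empty stack, $u\cdot\pi$ for a push, $(t)\pi$ for the application of $t$ to the terms of $\pi$, and $k_\pi$ for $\la x(x)\pi$ with $x$ new.
\item \emph{Head $C$-reduction} $\rc$ is the reflexive and transitive closure of the rules
\[ (\la x\,u)t\,\pi\to(u[t/x])\pi,\qquad (C)t\,\pi\to(t)k_\pi . \]
It is deterministic and stable under substitution. We write $\rw$ when only the first rule is used. The relation $\rw$ is also stable under application to a stack.
\end{itemize}

\begin{lemma}\label{stand}
Let $t$ be normal and $\theta\eqb t$.\\
1) If $t$ is a variable or $C$, then $\theta\rw t$.\\
2) If $t=\la x\,u$, then $\theta\rw\la x\,\theta_1$ with $\theta_1\eqb u$.\\
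3) If $t=(u)v$, then $\theta\rw(\theta_1)\theta_2$ with $\theta_1\eqb u$ and $\theta_2\eqb v$.
\end{lemma}
\Proof By the Church--Rosser theorem $\theta\rb t$. Apply the standardization theorem.\fin

\subsection{The systems $AF2$, $C2$ and $M2$}

Types are the second order formulas built with $\to$ and $\forall$. The only predicate symbol is $\bot$. We write $\neg A$ for $A\to\bot$, and $A_1,\ldots,A_n\to B$ for iterated implication. A set of equations between first order terms is fixed, and $\approx$ is the congruence generated by their instances.

\begin{itemize}
\item The rules of $AF2$ \cite{Kbook} are the following. First, $\Gamma\vdash x:A$ if $x:A$ is in $\Gamma$. Abstraction and application introduce and eliminate $\to$. Without changing the term, one may generalize a variable not free in $\Gamma$, instantiate a quantifier, or pass from $A[u/x]$ to $A[v/x]$ when $u\approx v$. There is no rule for $\bot$.
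\item The system $C2$ \cite{K94} adds the axiom $C:\forall X\{\neg\neg X\to X\}$.
\item The system $M2$ \cite{N} has, besides the ordinary predicate variables, \emph{classical variables} $X_C,Y_C,\ldots$ A type is \emph{classical} if its rightmost atom is $\bot$ or is built on a classical variable, free or bound. The rules are those of $AF2$, but a classical variable may be instantiated only by a classical type. The axiom for $C$ is $C:\forall X_C\{\neg\neg X_C\to X_C\}$. A substitution in types is \emph{admissible} if it sends classical variables to classical types. Such a substitution preserves classical types.
\item In $AF2$ and $C2$ we treat classical variables as ordinary ones. Thus a typing in $M2$ is a typing in $C2$, and it is a typing in $AF2$ if the term does not contain $C$.
\item The type $A^C$ is obtained by making every predicate variable of $A$ classical. All its subformulas are classical. If $\Gamma\vdash_{C2}t:A$, then $\Gamma^C\vdash_{M2}t:A^C$ \cite[Theorem 4.2]{N}. For closed $D$, the types $D$ and $D^C$ are the same type of $C2$.
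\item The type $A^\diamond$ is obtained by erasing the first order part of $A$. Erasure preserves typings.
\item We put $N=\forall X\{X,(X\to X)\to X\}$ and $\un n=\la x\la z(z)^nx$. We put $\mathit{Bool}=\forall X\{X,X\to X\}$, $\mathbf b_0=\la x\la y\,x$ and $\mathbf b_1=\la x\la y\,y$. Every primitive recursive function is represented on the $\un n$ by a closed $\la$-term of type $N,\ldots,N\to N$ (see \cite{GLT}).
\end{itemize}

Let $\unlhd$ be the preorder generated by admissible instantiation of an outermost quantifier and by the equational rule. We use the following standard facts. They are proved for $AF2$ in \cite{Kbook} (see also \cite[Section 2]{N}). The same proofs apply to the other two systems, with $C$ treated as a declared variable, because admissible substitutions compose.

\begin{lemma}\label{meta}
1) Typing is stable under weakening, admissible substitution in types, substitution of a term of the right type for a declared variable, and $\beta$-reduction. Typable terms are strongly normalizable.\\
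2) Let $\Gamma\vdash u:A$, where $u$ is a normal $\la$-term and $A$ does not begin with $\forall$. If $u=\la x\,u_1$, then $A=B\to B'$ and $\Gamma,x:B\vdash u_1:B'$. If $u=(x)u_1\ldots u_k$ and $x:H_0$ is in $\Gamma$, then there are types $B_i,H_i$ such that $H_{i-1}\unlhd B_i\to H_i$ and $\Gamma\vdash u_i:B_i$ for $1\le i\le k$, and $H_k\unlhd A$.
\end{lemma}

\section{Output types}

Let $\Omega=\forall X_C\,X_C$, and fix a $\la$-variable $\omega$. In the context $\omega:\Omega$, the term $\omega$ has every classical type. In particular it has the type of $C$.

A closed type $E$ of $M2$ is an \emph{output type} if every normal $\la$-term $u$ such that $\omega:\Omega\vdash_{M2}u:E$ is closed.

The name comes from Farkh and Nour \cite{FN}. For a type of system $F$ without $\bot$, their definition is the condition in the next theorem. So the two notions agree.

\begin{theo}\label{intuit}
A closed type $E$ of $AF2$ is an output type if and only if every normal $\la$-term $u$ such that $o:\bot\vdash_{AF2}u:E$ is closed.
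\end{theo}
\Proof The condition is necessary because $\Omega\unlhd\bot$.

For the converse, put $P(X_C)=\bot\to\forall\ov x\,X_C(\ov x)$. Define $A^p$ by
\[(\forall X_C\,A)^p=\forall X_C\{P(X_C)\to A^p\},\]
the operation fixing atoms and commuting with the other connectives. We have $(A[G/X])^p=A^p[G^p/X]$. Say that a context $\Delta$ \emph{covers} a formula if it declares a variable of type $P(X_C)$ for every classical variable $X_C$ free in that formula. If $G$ is classical and $\Delta$ covers $G$, an induction on $G$ gives $\Delta,o:\bot\vdash_{AF2}w_G:G^p$, where $w_G$ has the form $\la\ov z\,o$ or $\la\ov z\,(d)o$ with $d$ a variable.

Suppose that $\Gamma,\omega:\Omega\vdash_{M2}u:A$, with $u$ a normal $\la$-term, and that $\Delta$ covers $\Gamma$ and $A$. We construct, by induction on $u$, a normal $u'$ such that $\Gamma^p,\Delta,o:\bot\vdash_{AF2}u':A^p$, and such that $o$ is free in $u'$ if $\omega$ is free in $u$. By abstracting a variable of type $P(X_C)$ for each classical quantifier in the prefix of $A$, we reduce to the case where $A$ does not begin with $\forall$. We then use Lemma \ref{meta}.
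\begin{itemize}
\item[-] If $u=\la x\,u_1$, take $u'=\la x\,u_1'$.
\item[-] If the head variable of $u$ is $\omega$, then $A$ is classical. Take $u'=w_A$.
\item[-] Otherwise $u=(x)u_1\ldots u_k$ with $x$ declared in $\Gamma$. In the chain of instantiations given by Lemma \ref{meta}, replace by $\bot$ the free classical variables which are not free in $\Gamma$ or $A$. Now $\Delta$ covers all the formulas involved. Take for $u'$ the term $(x)u_1'\ldots u_k'$, with an extra argument $\la o\,w_G$ inserted wherever a classical variable is instantiated by $G$.
\end{itemize}
The theorem is the case where $\Gamma$ and $\Delta$ are empty and $A=E=E^p$.\fin

A type is \emph{$\forall$-positive} (resp.\ \emph{$\forall$-negative}) if all its non-vacuous second order quantifiers occur positively (resp.\ negatively).

\begin{corollary}[see \cite{FN,N}]\label{pos}
A closed $\forall$-positive type of $AF2$ which does not contain $\bot$ is an output type.
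\end{corollary}
\Proof Decompose a typing $o:\bot\vdash_{AF2}u:E$ of a normal term by Lemma \ref{meta}. An instantiation of a $\forall$-negative type substitutes only first order terms. Hence every goal is $\forall$-positive and free of $\bot$, and every hypothesis other than $o$ is $\forall$-negative and free of $\bot$. So $o$ is never a head variable.\fin

\Remark Consider
\[S=\forall X\forall Z\forall W\{\forall Y[((Y\to W),Z\to Z)\to X]\to X\}.\]
At each stage of the analysis by Lemma \ref{meta}, at most one hypothesis ends with the required variable. We find that $\la x(x)\la k\la z\,z$ is the only normal term of type $S$ in the context $o:\bot$. Thus $S$ is an output type, and it is not $\forall$-positive. Its inhabitant cannot be typed without $\forall$-elimination, so $S$ is not an input type in the sense of \cite{FN}. This refutes the conjecture of \cite{FN} (see also \cite[Section 4.1]{NI}) that every output type is an input type.\fin

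\begin{theo}\label{undec}
It is undecidable whether a closed inhabited type of system $F$ is an output type.
\end{theo}
\Proof Provability of closed types of $F$ is undecidable \cite{L}. For such a type $A$, let
\[E_A=\forall X\{\forall Y(A,Y\to X),X\to X\}.\]
It is inhabited by $\la z\la x\,x$. We show that it is an output type if and only if $A$ is not provable.

If $a$ is a closed normal term of type $A$, then $o:\bot\vdash_{AF2}\la z\la x(z)a\,o:E_A$. Conversely, let $u$ be a normal term with $o$ free and $o:\bot\vdash_{AF2}u:E_A$. By Lemma \ref{meta}, $u$ is $\la z(z)u_1$ or $\la z\la x(z)u_1u_2$, where $u_1$ has type $A$ under the hypotheses $\bot$, $X$ and $\forall Y(A,Y\to X)$. Replace $X$ and $\bot$ by $\forall Z\{Z\to Z\}$. The three hypotheses become provable and $A$ is unchanged. After erasure, we have a proof of $A$ in $F$.\fin

\section{Classical arguments}

We reserve four variables $e_0,e_1,f,g$. Let $D$ be a closed type of $C2$.
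\begin{itemize}
\item An \emph{argument of type $D$} is a $\la C$-term, not containing the reserved variables, which is $\beta$-equivalent to a term $t$ such that $\vdash_{C2}t:D$. The argument itself need not be typable.
\item A \emph{test} for $D$ is a term $K$ such that $e_0:\bot,e_1:\bot\vdash_{C2}K:\neg D$.
\item Two arguments are \emph{contextually equivalent}, written $\theta\equiv_D\theta'$, if for every test $K$ and each $i\in\{0,1\}$ we have $(K)\theta\rc e_i$ if and only if $(K)\theta'\rc e_i$.
\end{itemize}

\subsection{Binary realizability}

A \emph{pole} is a set $\pole$ of pairs of terms such that $(p,q)\in\pole$ whenever $p\rc p'$, $q\rc q'$ and $(p',q')\in\pole$. For a set $S$ of pairs of stacks, put
\[S^{\perp}=\{(a,a') : ((a)\pi,(a')\pi')\in\pole\text{ for all }(\pi,\pi')\in S\}.\]
This set is closed under $\rw$-expansion of each component.

A \emph{valuation} $\rho$ gives a first order term $\rho(x)$ to each individual variable. To each $n$-ary predicate variable $X$ it gives a function $S_X$ from $n$-tuples of first order terms to sets of pairs of stacks, compatible with $\approx$. We define $\|A\|_\rho$ and $|A|_\rho=\|A\|_\rho^\perp$ by
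\begin{align*}
\|\bot\|_\rho&=\{(\varepsilon,\varepsilon)\},\qquad \|X(\ov t)\|_\rho=S_X(\rho(\ov t)),\qquad
\|\forall v\,A\|_\rho=\textstyle\bigcup_{\rho'}\|A\|_{\rho'},\\
\|A\to B\|_\rho&=\{(a\cdot\pi,\,a'\cdot\pi') : (a,a')\in|A|_\rho,\ (\pi,\pi')\in\|B\|_\rho\},
\end{align*}
where $\rho'$ ranges over the valuations which agree with $\rho$ except at $v$. Thus $|\forall v\,A|_\rho=\bigcap_{\rho'}|A|_{\rho'}$. Also, $(a,a')\in|A\to B|_\rho$ if and only if $((a)b,(a')b')\in|B|_\rho$ for all $(b,b')\in|A|_\rho$.

An induction on $A$ gives the usual \emph{substitution properties}:
\begin{itemize}
\item[-] $\|A\|_\rho$ depends only on the values of the free variables of $A$, and on the terms $\rho(x)$ only up to $\approx$;
\item[-] $\|A[u/x]\|_\rho=\|A\|_{\rho'}$, where $\rho'$ gives to $x$ the value $\rho(u)$;
\item[-] if $G$ has the parameters $\ov x$, then $\|A[G/X]\|_\rho=\|A\|_{\rho'}$, where $\rho'$ gives to $X$ the function $\ov t\mapsto\|G\|_{\rho[\ov t/\ov x]}$.
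\end{itemize}

\begin{lemma}\label{adeq}
Let $x_1:A_1,\ldots,x_n:A_n\vdash_{C2}t:A$ and $\theta\eqb t\eqb\theta'$. If $(a_i,a_i')\in|A_i|_\rho$ for all $i$, then $(\theta[\ov a/\ov x],\theta'[\ov{a'}/\ov x])\in|A|_\rho$.
\end{lemma}
\Proof By Lemma \ref{meta} we may assume that $t$ is normal. We use induction on the derivation. The quantifier rules and the equational rule follow from the substitution properties.

For the other rules, Lemma \ref{stand} and closure under $\rw$-expansion allow us to assume that $\theta$ and $\theta'$ have the same outer form as $t$, with immediate subterms $\beta$-equivalent to those of $t$. The cases of a variable, an abstraction and an application then follow from the description of $|A\to B|_\rho$.

For $C$, let $(a,a')\in|\neg\neg X|_\rho$ and $(\pi,\pi')\in\|X\|_\rho$. Since $(k_\pi)b\rc(b)\pi$, we have $(k_\pi,k_{\pi'})\in|\neg X|_\rho$. Hence $((a)k_\pi,(a')k_{\pi'})\in\pole$, and so $((C)a\,\pi,(C)a'\pi')\in\pole$.\fin

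\begin{corollary}\label{beta}
For every test $K$ and every argument $\theta$ of type $D$, the term $(K)\theta$ reduces to exactly one of $e_0$ and $e_1$. Two $\beta$-equivalent arguments are contextually equivalent.
\end{corollary}
\Proof Take for $\pole$ the set of pairs whose components reduce to the same $e_i$. Lemma \ref{adeq} gives $(K,K)\in|\neg D|$, and $(\theta,\theta')\in|D|$ if $\theta\eqb\theta'$. So $((K)\theta,(K)\theta')\in\pole$.\fin

For $i\in\{0,1\}$ put $U=\{p : p\rc e_i\}$. By determinism, $U$ is closed under reduction as well as expansion. So we have two poles
\[\pole_1=\{(p,q) : p\in U\},\qquad \pole_2=\{(p,q) : q\in U\Rightarrow p\in U\}.\]
For $\pole_1$, the condition $(a,a')\in|A|$ does not depend on $a'$, and we write it $a\Vdash A$. The interpretation for $\pole_2$ is written $|A|_2$.

\begin{lemma}\label{crit}
Let $\theta,t$ be arguments of type $D$. If $(\theta,t)\in|D|_2$ for both values of $i$, then $\theta\equiv_Dt$.
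\end{lemma}
\Proof For a test $K$, Lemma \ref{adeq} gives $(K,K)\in|\neg D|_2$. So $(K)t\rc e_i$ implies $(K)\theta\rc e_i$. We conclude by Corollary \ref{beta}.\fin

\subsection{The data types}

A \emph{data type}, with constructors $c_1,\ldots,c_m$, is a formula
\[D[x]=\forall X\{H_1,\ldots,H_m\to X(x)\},\]
where each $H_j$ has the form
\[H_j=\forall y_1\ldots\forall y_k\{F_1[y_1],\ldots,F_k[y_k]\to X(c_j(y_1,\ldots,y_k))\}\]
and each $F_l$ is $X$ or a data type defined earlier. This covers booleans, lists, trees, sums, products, and the integers
\[N[x]=\forall X\{X(0),\forall y(X(y)\to X(sy))\to X(x)\}.\]
As in \cite{N}, we assume that the equations are adequate: for constructors of the same data type, $c_j(\ov u)\approx c_{j'}(\ov v)$ implies $j=j'$ and $\ov u\approx\ov v$.

The \emph{values} of $D$ are the terms $d=c_j(d_1,\ldots,d_k)$, where $d_l$ is a value of $D$ if $F_l=X$, and a value of $F_l$ otherwise. We put
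\[\un d=\la z_1\ldots\la z_m\,\tilde d,\qquad \tilde d=(z_j)r_1\ldots r_k,\]
where $r_l=\tilde{d_l}$ if $F_l=X$, and $r_l=\un{d_l}$ otherwise. Then $\vdash_{AF2}\un d:D[d]$. By adequacy, a first order term is $\approx$ to at most one value of $D$.

\begin{theo}\label{data}
Let $d$ be a value of the data type $D$, and $\theta$ an argument of type $D[d]$. Then $\theta\equiv_{D^\diamond}\un d$ and $\theta\equiv_{D[d]}\un d$.
\end{theo}
\Proof A test for $D[d]$ is also a test for $D^\diamond$, so the first assertion implies the second. By Lemma \ref{adeq}, $\theta\Vdash D[d]$. By Lemma \ref{crit}, it is enough to prove that
\[a\Vdash D[d]\quad\text{implies}\quad(a,\un d)\in|D^\diamond|_2 .\]
We use induction on the order in which the data types are defined.

For the pole $\pole_2$, give to $X$ a set $S$ of pairs of stacks, and let $(a_j,a_j')\in|H_j^\diamond|_2$ for $1\le j\le m$. For each value $v$ of $D$ put $v'=\tilde v[\ov{a'}/\ov z]$. Since $(\un d)\ov{a'}\rw d'$, we must prove that $((a)\ov a,d')\in|X|_2$.

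For the pole $\pole_1$, define
\[S_X(u)=\{(\pi,\pi')\in S : (v')\pi'\in U\}\]
if $u\approx v$ for a value $v$ of $D$, and $S_X(u)=\emptyset$ if there is no such value. Then, for every value $v$,
\begin{equation}\label{link}
b\Vdash X(v)\iff(b,v')\in|X|_2 .
\end{equation}

We claim that $a_j\Vdash H_j$. Let $b_l\Vdash F_l[u_l]$ for $1\le l\le k$. If $c_j(\ov u)$ is not $\approx$ to a value of $D$, then every term realizes $X(c_j(\ov u))$. Otherwise, by adequacy, this value is $v=c_j(v_1,\ldots,v_k)$ with $v_l\approx u_l$. Write $v'=(a_j')r_1'\ldots r_k'$. We have $(b_l,r_l')\in|F_l^\diamond|_2$, by (\ref{link}) if $F_l=X$ and by the induction hypothesis otherwise. Hence $((a_j)\ov b,v')\in|X|_2$, and (\ref{link}) gives $(a_j)\ov b\Vdash X(v)$. This proves the claim.

Therefore $(a)\ov a\Vdash X(d)$, and we conclude by (\ref{link}).\fin

\subsection{The control operators}

The next type has no intuitionistic inhabitant. The result is an extensional counterpart of \cite[Theorem 7.2]{N}.

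\begin{theo}\label{control}
Every argument $\theta$ of type $\forall X\{\neg\neg X\to X\}$ is contextually equivalent to $C$.
\end{theo}
\Proof We use Lemma \ref{crit}. For $\pole_2$, give to $X$ a set $S$. Let $(a,a')\in|\neg\neg X|_2$ and $(\pi,\pi')\in S$, and suppose that $(C)a'\pi'\in U$. Then $(a')k_{\pi'}\in U$. We must prove that $(\theta)a\,\pi\in U$.

For $\pole_1$, give to $X$ the set $\{(\pi,\pi')\}$. Let $k\Vdash\neg X$. If $(b,b')\in|X|_2$ and $(k_{\pi'})b'\in U$, then $(b')\pi'\in U$, so $(b)\pi\in U$. This says that $b\Vdash X$, whence $(k)b\in U$. Thus $(k,k_{\pi'})\in|\neg X|_2$, and so $(a)k\in U$. We have shown that $a\Vdash\neg\neg X$. Lemma \ref{adeq} now gives $(\theta)a\,\pi\in U$.\fin

\section{Storage operators}

\subsection{The general theorem}

In this section $D$ is a closed type of $C2$ and $E$ is a closed type of $M2$.

A closed $\la C$-term $T$ is a \emph{storage operator for $(D,E)$} if, for every argument $\theta$ of type $D$, there is a $\la$-term $\tau$ such that:
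\begin{itemize}
\item[-] $\tau\rb v$ for a closed normal $\la$-term $v$ with $\vdash_{M2}v:E$;
\item[-] for every $\theta'\equiv_D\theta$, there is a substitution $\sigma$ such that $(T)\theta'f\rc(f)\sigma(\tau)$.
\end{itemize}
By Corollary \ref{beta}, this contains the usual requirement that $\tau$ be the same for all $\beta$-equivalent arguments. If $E$ is a type of $AF2$, then $\vdash_{AF2}v:E$.

\begin{theo}\label{general}
Let $\vdash_{M2}T:D^C\to\neg\neg E$, and let $\theta$ be an argument of type $D$. There is a $\la$-term $\tau$ such that
\[y_1:\Omega,\ldots,y_k:\Omega\vdash_{M2}\tau:E\]
and such that, for every $\theta'\equiv_D\theta$, there is a substitution $\sigma$ with $(T)\theta'f\rc(f)\sigma(\tau)$.
\end{theo}

\begin{theo}\label{exact}
1) If $E$ is an output type, then every $T$ such that $\vdash_{M2}T:D^C\to\neg\neg E$ is a storage operator for $(D,E)$.\\
2) Suppose that there is an argument of type $D$, and that $D^C\to\neg\neg E$ is inhabited in $M2$. If $E$ is not an output type, then some closed term of this type is not a storage operator for $(D,E)$.
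\end{theo}

\begin{theo}\label{optimal}
Let $\theta,\theta'$ be arguments of type $D$ with $\theta\not\equiv_D\theta'$. There is a term $T$ such that $\vdash_{M2}T:D^C\to\neg\neg\mathit{Bool}$, $(T)\theta f\rc(f)\mathbf b_0$ and $(T)\theta'f\rc(f)\mathbf b_1$.
\end{theo}

Theorem \ref{optimal} shows that no relation coarser than $\equiv_D$ will do. Indeed, if $\tau$ is $\beta$-equivalent to a closed term, then all the terms $\sigma(\tau)$ are $\beta$-equivalent to one another.

The proof of Theorem \ref{general} occupies the next two subsections.

\subsection{Computing the code of the stored term}

\begin{itemize}
\item A \emph{skeleton} is a $\la$-term with no free variable other than $\omega$.
\item For a skeleton $s$, let $s^\flat$ be obtained by replacing the occurrences of $\omega$ by distinct new variables. The \emph{instances} of $s$ are the terms $\sigma(s^\flat)$. Every term is an instance of $\omega$.
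\item We fix a standard injective G\"odel numbering $\#$ of skeletons, taken up to renaming of bound variables. We put $\hole=\un{\#\omega}$.
\item A closed $\la$-term $c$ \emph{describes $a$ at the type $A$} if there is a skeleton $s$ such that
\[c\eqb\un{\#s},\qquad a\text{ is an instance of }s,\qquad\omega:\Omega\vdash_{M2}s:A.\]
\end{itemize}
The role of mixed logic in the proof is contained in the following observation.
\begin{equation}\label{hole}
\text{\emph{If $A$ is classical, then $\hole$ describes every term at the type $A$.}}
\end{equation}

With each variable $x$ we associate a new variable $\hat x$. Let $v$ be a $\la C$-term with free variables $x_1,\ldots,x_n$. The map
\[(\#s_1,\ldots,\#s_n)\mapsto\#\big(v[\omega/C][\ov s/\ov x]\big)\]
is the restriction of a primitive recursive function. Choose a closed $\la$-term $R_v$ of type $N,\ldots,N\to N$ representing this function, and put $\code v=(R_v)\hat x_1\ldots\hat x_n$.

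\begin{lemma}\label{desc}
Let $x_1:A_1,\ldots,x_n:A_n\vdash_{M2}v:A$. If $c_i$ describes $a_i$ at $A_i$ for all $i$, then $\code v[\ov c/\ov{\hat x}]$ describes $v[\ov a/\ov x]$ at $A$.
\end{lemma}
\Proof Let $s_i$ be a skeleton given by the hypothesis on $c_i$, and put $s=v[\omega/C][\ov s/\ov x]$. Then $v[\ov a/\ov x]$ is an instance of $s$, and $\code v[\ov c/\ov{\hat x}]\eqb\un{\#s}$. Since $\omega$ has the type of $C$, Lemma \ref{meta} gives $\omega:\Omega\vdash_{M2}s:A$.\fin

We now translate terms so that each argument is passed together with its code:
\begin{gather*}
x^\circ=x,\qquad(\la x\,u)^\circ=\la\hat x\la x\,u^\circ,\qquad((u)v)^\circ=((u^\circ)\code v)v^\circ,\\
C^\circ=\la\hat x\la x\,(C)\la k\,((x)\hole)\la\hat y\la y\,(k)y .
\end{gather*}
On types, $\circ$ fixes atoms and commutes with $\forall$, and
\[(A\to B)^\circ=N,A^\circ\to B^\circ .\]
We have $(A[G/X])^\circ=A^\circ[G^\circ/X]$ and $(A[u/x])^\circ=A^\circ[u/x]$.

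The argument $\theta$ will not be translated. We adapt it by means of terms $\up_A(v)$ and $\dn_A(v)$, defined by induction on $A$. For atomic $A$, both are $v$. A quantifier is ignored. For an implication, with $x$ and $\hat x$ new,
\begin{align*}
\up_{A\to B}(v)&=\la\hat x\la x\,\up_B\big((v)\dn_A(x)\big),\\
\dn_{A\to B}(v)&=\la x\,\dn_B\big(((v)\hole)\up_A(x)\big).
\end{align*}
These operations commute with substitution.

\begin{lemma}\label{typing}
1) If $x_1:A_1,\ldots,x_n:A_n\vdash_{M2}u:A$, then
\[\hat x_1:N,\ x_1:A_1^\circ,\ \ldots,\ \hat x_n:N,\ x_n:A_n^\circ\vdash_{C2}u^\circ:A^\circ.\]
2) If $\Gamma\vdash_{C2}v:A$, then $\Gamma\vdash_{C2}\up_A(v):A^\circ$. If $\Gamma\vdash_{C2}v:A^\circ$, then $\Gamma\vdash_{C2}\dn_A(v):A$.
\end{lemma}
\Proof 1) By induction on the derivation. In an application, $\code v$ has type $N$. For $C$, we have $(\neg X)^\circ=N,X\to\bot$ and $(\neg\neg X)^\circ=N,(\neg X)^\circ\to\bot$. If $k:\neg X$ and $x:(\neg\neg X)^\circ$, then $\la\hat y\la y(k)y$ has type $(\neg X)^\circ$, and $((x)\hole)\la\hat y\la y(k)y$ has type $\bot$. So $C^\circ$ has type $N,(\neg\neg X)^\circ\to X$.

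2) By simultaneous induction on $A$. For a quantifier, instantiate it by a new variable, apply the induction hypothesis, and generalize.\fin

\subsection{Correctness of the code}

Fix a pole. A \emph{typed valuation} is a valuation $\rho$ together with a formula $G_X$ of $M2$, with $n$ parameters, for each $n$-ary predicate variable $X$. We require $G_X$ to be classical if $X$ is. We write $\rho(A)$ for the result of the admissible substitution of $\rho(x)$ for each $x$ and of $G_X$ for each $X$.

For a typed valuation we define a second interpretation $\|A\|^\circ_\rho$, and put $|A|^\circ_\rho=(\|A\|^\circ_\rho)^\perp$. The clauses for atoms are unchanged. So is the clause for $\forall$, where $\rho'$ now ranges over typed valuations. The clause for implication is
\begin{align*}
\|A\to B\|^\circ_\rho=\{(a\cdot\pi,\ c\cdot a'\cdot\pi') :\ &(a,a')\in|A|^\circ_\rho,\ (\pi,\pi')\in\|B\|^\circ_\rho,\\
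&c\text{ describes }a\text{ at }\rho(A)\}.
\end{align*}
Thus $(u,u')\in|A\to B|^\circ_\rho$ if and only if $((u)a,(u')c\,a')\in|B|^\circ_\rho$ for all such $a,a',c$.

The substitution properties hold for $\|\cdot\|^\circ$ and admissible substitutions, by the same induction. In the second order case, $\rho'$ gives to $X$ the formula $\rho(G)$ and the function $\ov t\mapsto\|G\|^\circ_{\rho[\ov t/\ov x]}$. The only new point is that the descriptions are the same on both sides. This holds because $\rho(B[G/X])=\rho'(B)$ for every $B$, and because typing in $M2$ is invariant under $\approx$.

The first interpretation ignores the formulas $G_X$, and every valuation extends to a typed one by taking $G_X=\bot$. So we may use typed valuations in both interpretations.

\begin{lemma}\label{fund}
Let $x_1:A_1,\ldots,x_n:A_n\vdash_{M2}u:A$. Suppose that, for all $i$, $(a_i,a_i')\in|A_i|^\circ_\rho$ and $c_i$ describes $a_i$ at $\rho(A_i)$. Then
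\[\big(u[\ov a/\ov x],\ u^\circ[\ov c/\ov{\hat x},\ov{a'}/\ov x]\big)\in|A|^\circ_\rho .\]
\end{lemma}
\Proof By induction on the derivation.
\begin{itemize}
\item[-] The case of a variable is the hypothesis.
\item[-] Let $u=\la x\,u_1$ and $A=B\to B'$. Let $(b,b')\in|B|^\circ_\rho$, and let $c$ describe $b$ at $\rho(B)$. Apply the induction hypothesis to $u_1$ with the additional triple $b,b',c$, and use closure under $\rw$-expansion.
\item[-] Let $u=(u_1)v$, with $u_1:B\to A$ and $v:B$. Apply the substitution $\rho$ to the typing of $v$. By Lemma \ref{desc}, $\code v[\ov c/\ov{\hat x}]$ describes $v[\ov a/\ov x]$ at $\rho(B)$. The induction hypotheses for $u_1$ and $v$ then give the result.
\item[-] Suppose that a variable not free in the context is generalized. Changing its value changes neither $|A_i|^\circ_\rho$ nor $\rho(A_i)$. So the induction hypothesis applies to every $\rho'$ in the clause for $\forall$.
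\item[-] Instantiation and the equational rule follow from the substitution properties. Note that $\rho(G)$ is classical if $G$ is.
\item[-] For $C$, let $(a,a')\in|\neg\neg X_C|^\circ_\rho$ and $(\pi,\pi')\in\|X_C\|^\circ_\rho$, and let $c$ be a closed term. Put $k'=\la\hat y\la y(k_{\pi'})y$. Then
\[(C)a\,\pi\rc(a)k_\pi,\qquad(C^\circ)c\,a'\pi'\rc(a')\hole\,k'.\]
For all $b,b',c'$ we have $(k_\pi)b\rc(b)\pi$ and $(k')c'b'\rc(b')\pi'$. Hence $(k_\pi,k')\in|\neg X_C|^\circ_\rho$. By (\ref{hole}), $\hole$ describes $k_\pi$ at $\rho(\neg X_C)$. So $((a)k_\pi,(a')\hole\,k')\in\pole$, as required.\ $\Box$
\end{itemize}

\begin{lemma}\label{coerce}
Let $A$ be a type in which all predicate variables are classical.\\
1) If $(a,a')\in|A|_\rho$, then $(a,\up_A(a'))\in|A|^\circ_\rho$.\\
2) If $(a,a')\in|A|^\circ_\rho$, then $(a,\dn_A(a'))\in|A|_\rho$.
\end{lemma}
\Proof By simultaneous induction on $A$, for all $\rho$. The two interpretations agree on atoms. For a quantifier, both are intersections over the same typed valuations. Let $A=B\to B'$.

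1) Let $(b,b')\in|B|^\circ_\rho$, and let $c$ be a closed term. By 2) for $B$, $(b,\dn_B(b'))\in|B|_\rho$. So $((a)b,(a')\dn_B(b'))\in|B'|_\rho$. By 1) for $B'$,
\[\big((a)b,\ \up_{B'}((a')\dn_B(b'))\big)\in|B'|^\circ_\rho .\]
The second component is a $\rw$-reduct of $(\up_A(a'))c\,b'$.

2) Let $(b,b')\in|B|_\rho$. By 1) for $B$, $(b,\up_B(b'))\in|B|^\circ_\rho$. The type $\rho(B)$ is classical, so $\hole$ describes $b$ at $\rho(B)$ by (\ref{hole}). Hence $((a)b,((a')\hole)\up_B(b'))\in|B'|^\circ_\rho$. By 2) for $B'$,
\[\big((a)b,\ \dn_{B'}(((a')\hole)\up_B(b'))\big)\in|B'|_\rho .\]
The second component is a $\rw$-reduct of $(\dn_A(a'))b'$.\fin

\begin{lemma}\label{main}
Let $\vdash_{M2}T:D^C\to\neg\neg E$. There is a term $K$ with $g:\neg N\vdash_{C2}K:\neg D$ which has the following property. For every argument $\theta$ of type $D$, there are terms $w$ and $c$ such that
\[(T)\theta f\rc(f)w,\qquad(K)\theta\rc(g)c,\qquad c\text{ describes }w\text{ at }E.\]
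\end{lemma}
\Proof Put $F=\la\hat y\la y\,(g)\hat y$ and
\[K=\la\nu\,(T^\circ)\ \hole\ \ \up_D(\nu)\ \ \hole\ \ F,\]
where $T^\circ$ is applied to four arguments. The term $F$ has type $(\neg E)^\circ$, so $K$ has type $\neg D$ by Lemma \ref{typing}.

Take for $\pole$ the set of pairs $(p,q)$ such that $p\rc(f)w$ and $q\rc(g)c$ for some $w,c$, with $c$ describing $w$ at $E$. This is a pole. The types $D$ and $E$ are closed, so we omit the valuation. We have three facts.
\begin{itemize}
\item[-] $(T,T^\circ)\in|D^C,\neg E\to\bot|^\circ$, by Lemma \ref{fund}.
\item[-] $(\theta,\theta)\in|D|=|D^C|$, by Lemma \ref{adeq}. So $(\theta,\up_D(\theta))\in|D^C|^\circ$, by Lemma \ref{coerce}.
\item[-] $(f,F)\in|\neg E|^\circ$. Indeed, if $c$ describes $w$ at $E$, then for every $w'$ we have $(F)c\,w'\rc(g)c$, so that $((f)w,(F)c\,w')\in\pole$.
\end{itemize}
The types $D^C$ and $\neg E$ are classical. By (\ref{hole}), $\hole$ describes $\theta$ at the first and $f$ at the second. Therefore
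\[\big((T)\theta f,\ \ (T^\circ)\ \hole\ \ \up_D(\theta)\ \ \hole\ \ F\big)\in\pole .\]
The second component is a reduct of $(K)\theta$.\fin

\noindent\textbf{Proof of Theorem \ref{general}}\ Let $K$ be given by Lemma \ref{main}. For $\theta$ we obtain $w$, $c$ and a skeleton $s$, with $c\eqb\un{\#s}$ and $\omega:\Omega\vdash_{M2}s:E$. Put $\tau=s^\flat$. Renaming the occurrences of $\omega$ in the derivation gives the required typing of $\tau$.

Let $\theta'\equiv_D\theta$, and let $w',c',s'$ be obtained from $\theta'$ in the same way. Choose a closed $\la$-term $Q$ of type $N\to\mathit{Bool}$ such that $(Q)\un n\eqb\mathbf b_0$ for $n=\#s$, and $(Q)\un n\eqb\mathbf b_1$ for all other $n$. Put $G=\la x\,(Q)x\,e_0e_1$. Then $L=K[G/g]$ is a test for $D$. Since reduction is stable under substitution,
\[(L)\theta\rc(G)c,\qquad(L)\theta'\rc(G)c'.\]
By Lemma \ref{stand}, $(G)c\rc e_0$, and $(G)c'\rc e_1$ if $\#s'\neq\#s$. As $\theta'\equiv_D\theta$, we must have $s'=s$. Hence $w'$ is an instance of $s$, that is, $(T)\theta'f\rc(f)\sigma(\tau)$ for some $\sigma$.\fin

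\subsection{The exact range of the theorem}

\noindent\textbf{Proof of Theorem \ref{exact}}\ 1) Let $\tau$ be given by Theorem \ref{general}. By Lemma \ref{meta}, it has a normal form $v$ with $y_1:\Omega,\ldots,y_k:\Omega\vdash_{M2}v:E$. Replacing each $y_i$ by $\omega$ gives a normal $\la$-term of type $E$ in the context $\omega:\Omega$. This term is closed because $E$ is an output type. So $v$ is closed, and $\vdash_{M2}v:E$.

2) Let $\vdash_{M2}T_0:D^C\to\neg\neg E$. Let $u$ be a normal $\la$-term with $\omega$ free and $\omega:\Omega\vdash_{M2}u:E$. In the context $f:\neg E,\ y:E$, the term $(C)\la z(f)y$ has type $X_C$, and hence type $\Omega$. Put
\[H=\la y\,(f)u[(C)\la z(f)y\,/\,\omega],\qquad T=\la\nu\la f\,(T_0)\nu H .\]
Then $f:\neg E\vdash_{M2}H:\neg E$, and so $\vdash_{M2}T:D^C\to\neg\neg E$.

Let $\theta$ be an argument of type $D$. By Theorem \ref{general}, $(T_0)\theta f\rc(f)w$ for some $w$. Substituting $H$ for $f$, and putting $w'=w[H/f]$, we get
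\[(T)\theta f\rc(T_0)\theta H\rc(H)w'\rc(f)r,\qquad r=u[(C)\la z(f)w'\,/\,\omega].\]
The term $u$ is normal and $C$ is inert for $\beta$-reduction. So every $\beta$-reduct of $r$ is obtained from $u$ by replacing each occurrence of $\omega$ by a term of the form $(C)\la z(f)w''$. In particular $f$ is free in it. By the Church--Rosser theorem, $r$ is not $\beta$-equivalent to a closed term. Hence $r$ is not of the form $\sigma(\tau)$ with $\tau$ reducing to a closed term.\fin

\noindent\textbf{Proof of Theorem \ref{optimal}}\ By Corollary \ref{beta} there is a test $K$ such that, after exchanging $e_0$ and $e_1$ if necessary, $(K)\theta\rc e_0$ and $(K)\theta'\rc e_1$. The classical translation gives $e_0:\bot,e_1:\bot\vdash_{M2}K:\neg D^C$. Take
\[T=\la\nu\la f\,\big(K[(f)\mathbf b_0/e_0,\ (f)\mathbf b_1/e_1]\big)\nu .\qquad\Box\]

\begin{corollary}
Given a closed type $E$ of system $F$, it is undecidable whether every $M2$ term of type $N^C\to\neg\neg E$ is a storage operator for $(N,E)$.
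\end{corollary}
\Proof If $E$ is inhabited, so is $N^C\to\neg\neg E$. Apply Theorems \ref{exact} and \ref{undec}.\fin

\subsection{Storage operators for data types and for other types}

\begin{corollary}\label{datacor}
Let $d$ be a value of a data type $D$, and let $E$ be an output type. Suppose that $T$ has, in $M2$, one of the types $D^C[d]\to\neg\neg E$ and $(D^\diamond)^C\to\neg\neg E$. Then there is a $\la$-term $\tau_d$, reducing to a closed normal $\la$-term of type $E$, such that for every $\theta$ with $\vdash_{C2}\theta:D[d]$ there is a substitution $\sigma$ with $(T)\theta f\rc(f)\sigma(\tau_d)$.
\end{corollary}
\Proof Apply Theorems \ref{data} and \ref{exact}.\fin

Take the integers for $D$, and $d=s^n(0)$. The types $N[s^n(0)]$ and $N$ are output types by Corollary \ref{pos}. Their closed normal inhabitants in $AF2$ are, respectively, $\un n$ and the Church integers \cite{Kbook}. We thus recover Theorems 6.3 and 6.4 of \cite{N}. In the same way, Theorem \ref{control} gives a single $\tau$ for all the control operators of type $\forall X\{\neg\neg X\to X\}$.

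\Remark In Theorem 6.6 of \cite{N}, a term $\tau_t$ is attached to each intuitionistic $t:D$, and it has to serve for classical terms $\theta_t$ of type $D$. No relation between $\theta_t$ and $t$ is specified there. Theorem \ref{exact} proves the statement with the relation $\theta_t\equiv_Dt$, and without the hypothesis on $D$.

Some relation is needed. By Theorems \ref{exact} and \ref{optimal}, every operator with an output type $E$ has a single $\tau$ for all arguments if and only if these arguments are all equivalent. This fails for $\mathit{Bool}$. It can fail even when $D$ has only one normal intuitionistic inhabitant. For $D=\forall X\forall Y\{(Y\to X),X\to X\}$, this inhabitant is $\la y\la x\,x$, and the test $\la\nu((\nu)\la z\,e_1)e_0$ separates it from the classical inhabitant $\la y\la x(C)\la k(k)(y)(C)\la z(k)x$.\fin

\Remark The counterexample of \cite[Section 6]{Nsurvey}, which motivates the restriction to $\forall$-positive types, takes $D=E=\forall X\{\forall Y(Y\to X)\to X\}$. Here $E$ is not an output type, since $\la x(x)\omega$ has this type. Theorem \ref{exact} shows that the failure is due to $E$ alone. For this same $D$, as for $D=N\to N$, every $M2$ term of type $D^C\to\neg\neg N$ is a storage operator.\fin

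\end{document}
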